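# A short proof of sharpness for constrained-degree percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartarsky and Silva proved that the one-arm probability of constrained-degree percolation on $\mathbb Z^d$ decays exponentially throughout the subcritical phase. We give a short, self-contained proof. It rests on an elementary comparison lemma: prescribing the opening times of $k$ edges, and changing their states in any way the constraint allows, costs only a factor exponential in $k$. This lemma replaces the auxiliary one-arm event and the surgery of the original proof. The argument gives exponential decay of the cluster volume directly, and it works on every transitive graph.

## 1. Introduction

### The model and the theorem

Let $G=(V,E)$ be a graph with degrees at most $\Delta$, and let $\kappa\ge1$ be an integer. A set of edges is *admissible* if every vertex lies in at most $\kappa$ of them. The edges carry independent *clocks* $U_e$, uniform on $[0,1]$. We ignore the null event that two clocks are equal.

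Initially all edges are closed. At time $U_e$, the edge $e$ opens if the set of open edges would remain admissible. Otherwise it stays closed forever. Let $\omega_p$ be the set of edges open at time $p$, which increases with $p$. Let $C_x(p)$ be the vertex set of the cluster of $x$ in $\omega_p$. Fix a vertex $o$ and put
$$\theta(p)=\mathbb P(|C_o(p)|=\infty),\qquad p_c=\sup\{p\in[0,1]:\theta(p)=0\}.$$

**Theorem 1.** *Let $G$ be infinite, connected, locally finite and vertex-transitive, and let $\kappa\geq 1$.*

1. *For every $p<p_c$ there is $\alpha>0$ such that $\mathbb P(|C_o(p)|\ge n+1)\le e^{-\alpha n}$ for all $n\ge1$.*
2. *There is $\beta>0$ such that $\theta(p)\ge\beta(p-p_c)$ for all $p\in[p_c,1]$.*

A cluster that reaches distance $n$ has at least $n+1$ vertices. So on $\mathbb Z^d$, for all $d\ge2$, all $\kappa\in\{2,\dots,2d\}$ and all $p<p_c$, part 1 gives
$$\mathbb P\big(C_0(p)\text{ contains some }x\text{ with }\|x\|_1=n\big)\le e^{-\alpha n}\qquad(n\ge1).\tag{1}$$
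This is the main theorem of Hartarsky and Silva [HS]. As in [HS], the case $p_c=1$ is included.

### Previous results

The model was introduced by Teodoro [T]. For non-triviality of its phase transition, see [LSSST, HL]. When $\kappa\ge\Delta$ it is Bernoulli percolation, for which sharpness is due to Menshikov [M] and Aizenman and Barsky [AB]. Dos Santos and Silva [SS] proved exponential decay on the square lattice below the threshold for finite mean cluster size.

To my knowledge, the only previous proof of (1) for all $p<p_c$ is that of [HS]. It follows the decision-tree method of Duminil-Copin, Raoufi and Tassion [DRT], which is based on the OSSS inequality [OSSS]. Exploring a cluster reveals clocks far from it. For this reason [HS] replace the one-arm event by an auxiliary event, in which an open path is followed by a path of decreasing clocks. They then compare two notions of pivotality for that event, by a two-case surgery of unbounded range. This comparison is the hardest part of their proof.

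They deduce volume decay on $\mathbb Z^d$ by a separate renormalisation argument. They also note that their proof of (1) extends to bipartite transitive graphs, and leave the non-bipartite case open.

### What is new

The new ingredient is Lemma 2. The model lacks finite energy, because no edge can be added at a vertex of degree $\kappa$. Lemma 2 shows that for $0<p<1$ this is the only obstruction. It also shows that, given the entire configuration $\omega_p$, any $k$ clocks have joint density at most $\lambda^k$ for a constant $\lambda$. This simplifies the proof in three ways.

* **No auxiliary event.** The probability of revealing a clock is bounded directly by an ordinary connection probability. There is no second critical point to identify with $p_c$.
* **No surgery or case analysis.** The comparison of pivotalities becomes a single union bound.
* **No exact description of how a change propagates.** A token argument (Lemma 3) gives all we need, on any graph.

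We also need no renormalisation, and we use no result as a black box. The volume bound beyond $\mathbb Z^d$, the non-bipartite case, and part 2 for $\theta$ itself are by-products not contained in [HS], where the linear lower bound is proved for the auxiliary event.

Several ideas are borrowed. The use of the OSSS inequality comes from [DRT], and its combination with the ghost field of [AB] is due to Hutchcroft [H]. Lemma 3 is a weak form of the switching-path lemma of [HS], who also play the factorial cost of a monotone path against exponential costs. Pushing the clocks of closed edges above $p$, as in the proof of Lemma 2, appears in [HS]; see also [APSST]. The final iteration is in the style of [M].

### Settling an edge

Two edges *meet* if they share a vertex. Each edge meets at most $D:=2\Delta$ edges, itself included. A *chain* is a nonempty finite sequence of distinct edges, each meeting the next. We also regard a chain as a set of edges.

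To *settle* an edge $e$, read the clocks of all edges meeting $e$, and recursively settle those whose clock is smaller than $U_e$. This determines whether and when $e$ opens.

The recursion follows chains with decreasing clocks. The probability that such a chain of length $k$ starts at $e$ is at most $D^{k-1}/k!$, which tends to $0$. So settling an edge almost surely reads only finitely many clocks. In particular, the model is well defined on infinite graphs.

## 2. Three lemmas

In Sections 2 and 3, $G$ is any **finite** graph with degrees at most $\Delta$. Fix $\varepsilon\in(0,\frac12]$, let $p\in[\varepsilon,1-\varepsilon]$, and write $\omega=\omega_p$ and $C_x=C_x(p)$. The constants
$$\lambda=\varepsilon^{-D},\qquad K=\lambda e^{2D\lambda},\qquad c=\frac1{8K^2}$$
depend only on $\varepsilon$ and $\Delta$.

**Lemma 2 (comparison).** *Let $F\subset E$, let $B$ be an event depending only on the clocks in $F$, and let $\zeta$ be admissible. Then*
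$$\mathbb P(B,\ \omega\setminus F=\zeta\setminus F)\le\lambda^{|F|}\,\mathbb P(B)\,\mathbb P(\omega=\zeta).\tag{2}$$
*In particular, for every function $h\ge0$,*
$$\mathbb E[\mathbf 1_B\,h(\omega)]\le\lambda^{|F|}\,\mathbb P(B)\,\mathbb E[h(\omega)].\tag{3}$$

*Proof.* Call an edge $e$ *consistent with $\zeta$* if one of the following holds:

* $e\in\zeta$ and $U_e\le p$;
* $e\notin\zeta$, and either $U_e>p$ or some endpoint of $e$ lies in $\kappa$ edges of $\zeta$ with clocks smaller than $U_e$.

Then $\omega=\zeta$ if and only if every edge is consistent with $\zeta$. Necessity is clear. For sufficiency, go through the edges with clock at most $p$ in increasing order of clocks. By induction, each edge of $\zeta$ opens because $\zeta$ is admissible, and each other edge is blocked by earlier edges of $\zeta$.

Let $F^+$ consist of $F$ and of the edges outside $\zeta$ that meet an edge of $F$. Then $|F^+|\le D|F|$. Let $H$ be the event that every edge outside $F^+$ is consistent with $\zeta$.

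An edge $e\notin F^+$ either belongs to $\zeta\setminus F$, or lies outside $\zeta$ and meets no edge of $F$. In both cases its consistency involves only $U_e$, the set $\zeta\setminus F$, and the clocks of that set. As $\zeta\setminus F$ is disjoint from $F^+$, the event $H$ is independent of the clocks in $F^+$. It also depends on $\zeta$ only through $\zeta\setminus F$. Since every edge is consistent with $\omega$, it follows that $\omega\setminus F=\zeta\setminus F$ implies $H$. Hence
$$\mathbb P(B,\ \omega\setminus F=\zeta\setminus F)\le\mathbb P(B)\,\mathbb P(H).$$

Conversely, suppose that $H$ occurs, that $U_e\le p$ on $F^+\cap\zeta$, and that $U_e>p$ on $F^+\setminus\zeta$. Then every edge is consistent with $\zeta$. Hence
$$\mathbb P(\omega=\zeta)\ge\varepsilon^{D|F|}\,\mathbb P(H).$$
This proves (2). The left side of (2) is at least $\mathbb P(B,\ \omega=\zeta)$, so multiplying by $h(\zeta)$ and summing over $\zeta$ gives (3). ∎

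A chain $\gamma=(e_1,\dots,e_k)$ is a *valley* if
$$U_{e_1}>\dots>U_{e_j}<\dots<U_{e_k}$$
for some $j\in\{1,\dots,k\}$. We then call $e_j$ its *bottom*. Let $B_\gamma$ be the event that $\gamma$ is a valley.

Exactly $2^{k-1}$ of the $k!$ orderings give a valley, since each clock other than the smallest goes either to its left or to its right. At most $kD^{k-1}$ chains of length $k$ contain a given edge $e$. Summing over chains, we get
$$\sum_{\gamma\ni e}\lambda^{|\gamma|}\,\mathbb P(B_\gamma)\le\sum_{k\ge1}kD^{k-1}\lambda^k\,\frac{2^{k-1}}{k!}=K.\tag{4}$$

Let $\omega^e$ be the configuration at time $p$ when the edge $e$ is deleted from $G$ and all other clocks are kept.

**Lemma 3 (deleting an edge).** *If $\omega\ne\omega^e$, then the symmetric difference $\omega\,\triangle\,\omega^e$ is the edge set of a valley with bottom $e$.*

*Proof.* Run the two processes together up to time $p$. They agree unless $e$ opens. When it does, put a token on each endpoint of $e$. We maintain the following invariant: at each vertex, the open degrees in the two processes differ by at most the number of tokens there.

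An edge that opens in both processes, or in neither, preserves the invariant. Suppose a later edge $uv$ opens in exactly one. Just before this, some endpoint, say $u$, has degree $\kappa$ in the process that rejects $uv$ and smaller degree in the other. So $u$ carries a token. The step lowers the absolute degree difference at $u$ by one, and raises the one at $v$ by at most one. Moving a token from $u$ to $v$ therefore preserves the invariant.

Thus every edge of $\omega\,\triangle\,\omega^e$ other than $e$ is crossed exactly once by a token, at the time of its clock, and no other edge is crossed. The valley consists of the route of one token in reverse, then $e$, then the route of the other token. ∎

The last lemma is the two-function inequality of [OSSS]. We include its standard proof for completeness. An *algorithm* reads distinct clocks one at a time. It chooses the next clock, or stops, as a function of what it has read so far.

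**Lemma 4 (OSSS).** *Let $X,Y$ be $\{0,1\}$-valued functions of $U=(U_e)_{e\in E}$. Suppose an algorithm determines $Y$ and reads $U_e$ with probability $\delta_e$. Let $I_e$ be the probability that resampling $U_e$ changes $X$. Then*
$$\operatorname{Cov}(X,Y)\le\sum_e\delta_eI_e.$$

*Proof.* Let $e_1,\dots,e_\tau$ be the edges read, and let $U'$ be an independent copy of $U$. Obtain $W^s$ from $U$ by replacing the coordinates $e_1,\dots,e_{\min(s,\tau)}$ with those of $U'$.

Given the first $\min(s,\tau)$ readings, the unread clocks are still independent and uniform, so $W^s$ has the law of $U$. These readings determine whether the event $\{\tau>s,\ e_{s+1}=e\}$ occurs. On that event, $W^{s+1}$ is $W^s$ with coordinate $e$ resampled. Also $W^0=U$, while $W^{|E|}$ is independent of all the readings, and hence of $Y(U)$. Therefore
$$\begin{aligned}\operatorname{Cov}(X,Y)&=\mathbb E\big[Y(U)\big(X(W^0)-X(W^{|E|})\big)\big]\le\sum_{s\ge0}\mathbb E\big|X(W^s)-X(W^{s+1})\big|\\&=\sum_{s\ge0}\sum_e\mathbb P(\tau>s,\ e_{s+1}=e)\,I_e=\sum_e\delta_eI_e.\qquad∎\end{aligned}$$

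## 3. The differential inequality

Fix $o\in V$ and $n\ge1$, and let $\Lambda$ be the ball of radius $n$ about $o$. Put
$$\psi(p)=\mathbb P(|C_o(p)|\ge n),\qquad m(p)=\max_{x\in\Lambda}\mathbb E\big[\min(1,|C_x(p)|/n)\big].$$

**Proposition 5.** *For $p\in[\varepsilon,1-\varepsilon]$,*
$$\psi'(p)\ge c\Big(\frac1{m(p)}-2\Big)\psi(p).$$

*Proof.* Let $A$ be the family of admissible sets in which the cluster of $o$ has at least $n$ vertices, and let $X=\mathbf 1_A(\omega)$. For an edge $f$, let $\mathcal P_f$ be the family of admissible sets $\zeta\notin A$ with $\zeta\cup\{f\}\in A$. Note that this requires $\zeta\cup\{f\}$ to be admissible.

**Step 1: the derivative.** Given the set of edges with clock at most $p$, their order is uniform. So $\psi$ is a polynomial in $p$.

If $\omega\in\mathcal P_f$, then $U_f>p$, since otherwise $f$ would have opened. Given the history up to time $p$, the remaining clocks are independent and uniform on $(p,1]$. Two of them fall in $(p,p+t]$ with probability $O(t^2)$. If only $U_f$ does, the process enters $A$ during this interval exactly when $\omega\in\mathcal P_f$. Letting $t\downarrow0$ gives
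$$\psi'(p)=\frac1{1-p}\sum_f\mathbb P(\omega\in\mathcal P_f).\tag{5}$$

**Step 2: influences.** Let $I_e$ be as in Lemma 4. Since $\omega^e$ does not depend on $U_e$,
$$I_e\le2\,\mathbb P\big(\mathbf 1_A(\omega)\ne\mathbf 1_A(\omega^e)\big).$$
Suppose the event on the right occurs, and let $\gamma$ be a valley with bottom $e$ given by Lemma 3. One of $\omega,\omega^e$ lies in $A$, and their intersection does not. Pass from the intersection to the one in $A$ by adding edges one at a time. All the added edges lie in $\gamma$, and all the intermediate sets are admissible. At the step that enters $A$, we find $f\in\gamma$ and $\zeta\in\mathcal P_f$ with $\zeta\setminus\gamma=\omega\setminus\gamma$.

A valley has only one bottom, so a union bound followed by (2), (4) and (5) gives
$$\begin{aligned}\sum_eI_e&\le2\sum_\gamma\sum_{f\in\gamma}\sum_{\zeta\in\mathcal P_f}\mathbb P(B_\gamma,\ \omega\setminus\gamma=\zeta\setminus\gamma)\\&\le2\sum_f\mathbb P(\omega\in\mathcal P_f)\sum_{\gamma\ni f}\lambda^{|\gamma|}\,\mathbb P(B_\gamma)\ \le\ 2K\psi'(p).\end{aligned}\tag{6}$$

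**Step 3: revealment.** Colour each vertex of $\Lambda$ green with probability $1/n$, independently of everything else. Call $x\in\Lambda$ *reached* if it is joined to a green vertex by a path of $\omega$ inside $\Lambda$, possibly of length zero. By a union bound,
$$\mathbb P(x\text{ is reached}\mid U)\le\min(1,|C_x|/n).\tag{7}$$
Let $Y$ be the indicator that $o$ is reached. For fixed colours, the following algorithm determines $Y$: starting from the green vertices, settle all edges at each vertex known to be reached, until no new reached vertex is found.

Suppose the algorithm reads $U_e$. Then $e$ meets the last edge of a chain with decreasing clocks whose first edge has a reached endpoint. Append $e$ to this chain, unless it is already there. Whatever the value of $U_e$, the result is a valley containing $e$.

In the next sum, $x$ runs over the endpoints in $\Lambda$ of the first edge of $\gamma$, so it takes at most two values. By (7), (3) and (4),
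$$\mathbb P(U_e\text{ is read})\le\sum_{\gamma\ni e}\sum_x\mathbb E\big[\mathbf 1_{B_\gamma}\min(1,|C_x|/n)\big]\le2Km(p).\tag{8}$$

**Step 4: conclusion.** Apply Lemma 4 for fixed colours, then average over the colours. Neither $X$ nor $I_e$ depends on the colours, so (6) and (8) give
$$\mathbb E[XY]-\psi(p)\,\mathbb E[Y]\le4K^2m(p)\,\psi'(p).$$
If $X=1$, then at least $n$ vertices are joined to $o$ by paths of $\omega$ inside $\Lambda$. Hence
$$\mathbb E[XY]\ge\big(1-(1-1/n)^n\big)\psi(p)\ge\tfrac12\psi(p).$$
Also $\mathbb E[Y]\le m(p)$ by (7). Therefore $(\frac12-m)\psi\le4K^2m\psi'$, which is the claim. ∎

## 4. Proof of Theorem 1

Now let $G$ be as in Theorem 1, and put
$$\psi_n(p)=\mathbb P(|C_o(p)|\ge n),\qquad m_n(p)=\mathbb E\big[\min(1,|C_o(p)|/n)\big],\qquad\chi(p)=\mathbb E|C_o(p)|.$$
All three are nondecreasing in $p$.

**Integration.** We claim that for all $n\geq1$ and $\varepsilon\le p\le q\le1-\varepsilon$,
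$$\psi_n(p)\le2\,m_n(q)\exp\Big(-\frac{c\,(q-p)}{m_n(q)}\Big).\tag{9}$$
Consider the model on the subgraph induced by the ball of radius $L\ge n$ about $o$, with the same clocks. Its function $m$ is nondecreasing, so Proposition 5 gives $\psi'\ge c(1/m(q)-2)\psi$ on $[p,q]$. Integrating, and using $\psi(q)\le m(q)$ and $e^{2c}\le2$, we obtain (9) with $\psi,m$ in place of $\psi_n,m_n$.

Now let $L\to\infty$. The finite set $\Lambda$ does not depend on $L$. For each $x\in\Lambda$, the quantity $\min(n,|C_x|)$ is determined by the states of finitely many edges, and settling these almost surely reads finitely many clocks. So for all large $L$ it equals its value in $G$. By bounded convergence and transitivity, $\psi\to\psi_n$ and $m\to m_n$. This proves (9).

**Iteration.** We next show that
$$\text{if }q\le1-\varepsilon,\quad\mu>\theta(q)\quad\text{and}\quad r:=q-6\mu/c\ge\varepsilon,\quad\text{then }\chi(r)<\infty.\tag{10}$$
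Since $m_n(q)\to\theta(q)$ as $n\to\infty$, we can choose $n_0$ with $m_{n_0}(q)\le\mu$. For $k\ge0$ set
$$\mu_k=4^{-k}\mu,\qquad p_k=r+2^{-k}(q-r),\qquad n_{k+1}=\lceil2/\mu_{k+1}\rceil\,n_k.$$
We prove by induction that $m_{n_k}(p_k)\le\mu_k$. This holds for $k=0$. Suppose it holds for $k$. Since $c(p_k-p_{k+1})/\mu_k=3\cdot2^k$ and $e^3>16$, inequality (9) gives
$$\psi_{n_k}(p_{k+1})\le2\mu_k\,e^{-3\cdot2^k}\le\tfrac12\mu_{k+1}.\tag{11}$$
Splitting according to whether $|C_o|\ge n_k$, we get
$$m_{n_{k+1}}(p_{k+1})\le\frac{n_k}{n_{k+1}}+\psi_{n_k}(p_{k+1})\le\mu_{k+1},$$
which completes the induction.

The sequence $n_k$ increases to infinity, and $\log n_k=O(k^2)$. So (11) gives
$$\chi(r)=\sum_{n\ge1}\psi_n(r)\le n_0+\sum_{k\ge0}n_{k+1}\,\psi_{n_k}(p_{k+1})<\infty.$$
This proves (10).

**Part 1.** The case $p=0$ is trivial, so let $0<p<p_c$. Choose $q\in(p,p_c)$ and put $\varepsilon=\min(p,1-q)$. As $\theta(q)=0$, we may apply (10) with $\mu$ so small that $r>p$. Then $\chi(r)<\infty$. Since $m_n(r)\le\min(1,\chi(r)/n)$, inequality (9) on $[p,r]$ gives
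$$\psi_n(p)\le2\exp\Big(-\frac{c\,(r-p)}{\chi(r)}\,n\Big)\qquad(n\ge1).$$
Moreover $\psi_{n+1}(p)\le1-(1-p)^\Delta<1$ for every $n\ge1$. Using the first bound for large $n$ and the second for the finitely many other $n$, we find $\alpha>0$ with $\psi_{n+1}(p)\le e^{-\alpha n}$ for all $n\ge1$. This proves part 1, and with it (1).

**Part 2.** We may assume $p_c<1$. Edges of $\omega_p$ have clocks at most $p$, so counting paths gives $p_c\ge1/\Delta>0$. Put $\varepsilon=\min(p_c,(1-p_c)/2)$ and let $p_c<q\le(1+p_c)/2$.

If $\theta(q)<c(q-p_c)/6$, choose $\mu$ strictly between these two numbers. Then (10) gives $\chi(r)<\infty$ for some $r>p_c$, which contradicts $\theta(r)>0$. Hence $\theta(q)\ge c(q-p_c)/6$. Since $\theta$ is nondecreasing, part 2 holds on all of $[p_c,1]$ with $\beta=c/12$. ∎
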